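# A short proof that the Hajłasz capacity density condition is self-improving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canto and Vähäkangas proved that, in a complete geodesic space with a doubling measure, the Hajłasz $(\beta,p)$-capacity density condition is open-ended in both $\beta$ and $p$. We give a short proof from the definitions. One test function shows that every ball centred on the set contains a large packing by smaller such balls. Repeatedly choosing the ball of least average energy then gives the improved capacity bound. The proof works in every doubling metric measure space, which answers a question of Canto and Vähäkangas. It also gives an explicit gain in the exponent, of optimal order in the density constant.

## 1. Introduction

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel measure such that
$$0<\mu(2B)\le D\,\mu(B)<\infty$$
for every ball $B$. Balls are open and come with a centre and a radius, and $tB(x,r)=B(x,tr)$.

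Let $0<\beta\le1$ and $1\le p<\infty$. A measurable function $g\colon X\to[0,\infty]$ is a (Hajłasz) *$\beta$-gradient* of $u\colon X\to\mathbb R$ if
$$|u(x)-u(y)|\le d(x,y)^\beta\big(g(x)+g(y)\big)$$
for all $x,y$ outside some null set. For a subset $F$ of an open set $\Omega$, put
$$\operatorname{cap}_{\beta,p}(F,\Omega)=\inf\int_X g^p\,d\mu .$$
The infimum is over all $\beta$-Hölder functions $u$ on $X$ with $u\ge1$ on $F$ and $u=0$ outside $\Omega$, and over all $\beta$-gradients $g$ of $u$.

Let $E\subset X$ be closed. An *$E$-ball* is a ball $B(x,r)$ with $x\in E$ and $0<r<\operatorname{diam}(E)/8$. The set $E$ satisfies the *capacity density condition* $\mathrm{CDC}(\beta,p)$ with constant $c_0>0$ if
$$\operatorname{cap}_{\beta,p}(E\cap\overline B,2B)\ge c_0\,r^{-\beta p}\mu(B)\qquad\text{for every $E$-ball }B=B(x,r).$$
These are the definitions of [2], whose main result is the following.

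**Theorem A** (Canto and Vähäkangas [2]). *Let $X$ be complete and geodesic, let $1<p<\infty$ and $0<\beta\le1$, and let $E$ satisfy $\mathrm{CDC}(\beta,p)$. Then there is $0<\delta<\min\{\beta,p-1\}$ such that $E$ satisfies $\mathrm{CDC}(\gamma,q)$ whenever $\beta-\delta<\gamma\le1$ and $p-\delta<q<\infty$.*

### Previous work

The first theorem of this kind is due to Lewis [14], for Riesz capacities in Euclidean space. For first-order local capacities, there are proofs by nonlinear potential theory [15, 1] and by local Hardy inequalities [13]. There is also a direct proof for the equivalent pointwise Hardy inequality [5]. Korte and Shanmugalingam [9] gave an elementary proof in the borderline case $p=Q$, in Ahlfors $Q$-regular spaces with a Poincaré inequality.

To my knowledge, the only proof of Theorem A is the original one. It shows that $\mathrm{CDC}(\beta,p)$ forces the upper Assouad codimension of $E$ to be strictly less than $\beta p$. This step uses Maz'ya's inequality, a truncation of $E$, a maximal function argument of Keith–Zhong type [8], a local Hardy inequality, and the Koskela–Zhong self-improvement [10] of that inequality. The return from codimension to capacity uses a Hausdorff content estimate of Lehrbäck [11] and a covering argument. The later results for Riesz, Triebel–Lizorkin and fractional capacities in metric spaces [3, 12, 7] rely on [2].

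The introduction of [2] asks how far the assumptions on $X$ can be relaxed, and in particular whether complete and connected spaces suffice.

### What is new

We prove the following stronger theorem without any of those tools.

**Theorem 1.** *Let $X$ be any metric space with a doubling measure. Let $1<p<\infty$ and $0<\beta\le1$, and let $E$ satisfy $\mathrm{CDC}(\beta,p)$ with constant $c_0$. Put*
$$n=\left\lceil\left(\frac{2D^3}{c_0\,(1-2^{-\beta})^p}\right)^{1/(p-1)}\right\rceil. \tag{1}$$
*Then $E$ satisfies $\mathrm{CDC}(\gamma,q)$ for all $0<\gamma\le1$ and $1\le q<\infty$ such that*
$$\gamma q>\beta p-\frac1n .$$
*The new constant depends only on $D,c_0,\beta,p,\gamma,q$.*

Theorem A follows by choosing $0<\delta<\min\{\beta,p-1\}$ with $\delta(\beta+p)\le1/n$, since then $(\beta-\delta)(p-\delta)>\beta p-1/n$.

Section 2 contains the whole proof and quotes no outside result. The remaining sections are complements. Section 3 recovers the characterizations in [2] by Assouad codimension and Hausdorff content. Section 4 shows that the order $c_0^{1/(p-1)}$ of the gain $1/n$ is optimal as $c_0\to0$. The boundary Poincaré and Hardy inequalities that serve as intermediate steps in [2] are neither used nor reproved here.

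### Sources of the ideas

The plan of passing through an open-ended geometric condition is that of [2]. Our test function is a discrete form of the classical logarithmic cutoff, which is used around a single point in [9]. A cutoff at one scale gives the non-strict codimension bound in [2, 4]. Averages of truncations over many levels, in a more elaborate form, are central to [8] and [2].

Packings are iterated in [11, Lemma 5.1] to construct a Cantor set carrying a measure. We follow just one branch of such a construction. Telescoping along points where the gradient is small goes back to Hajłasz [6].

## 2. Proof of Theorem 1

Write $F_\rho=\{y: d(y,F)<\rho\}$ and $\langle f\rangle_B=\mu(B)^{-1}\int_Bf\,d\mu$. We use two elementary facts.

**(a)** If $u$ is $\beta$-Hölder with constant $\kappa$ and vanishes outside an open set $U$, then $\kappa\mathbf 1_U$ is a $\beta$-gradient of $u$. Indeed, $u(x)=u(y)$ unless $x$ or $y$ lies in $U$.

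**(b)** Let $F$ be nonempty and bounded, and let $\{V_i\}$ be a maximal disjoint family of balls of radius $\rho$ centred in $F$. The family is finite by doubling. By maximality the balls $2V_i$ cover $F$, so the balls $3V_i$ cover $F_\rho$. Hence
$$V_i\subset F_\rho\qquad\text{and}\qquad\sum_i\mu(V_i)\ge D^{-2}\mu(F_\rho).$$

The proof passes through the following packing property, where $s\in\mathbb R$ and $n\ge 1$ is an integer.

> **$\mathrm P(s,n)$:** Every $E$-ball $B$, of radius $r$, contains finitely many disjoint $E$-balls $V_i$ of a common radius $\rho\in[2^{-n}r,\,r/2]$ such that
> $$\sum_i\mu(V_i)\ge(\rho/r)^s\mu(B).$$

The ratio $\rho/r$ may depend on $B$.

### From capacity to packings

**Lemma 2.** *Under the hypotheses of Theorem 1, $E$ satisfies $\mathrm P(\beta p-1/n,\,n)$.*

*Proof.* Let $B$ be an $E$-ball of radius $r$. Put $F=E\cap\overline{\tfrac12B}$ and $\rho_j=2^{-j}r$, so that $F_{\rho_j}\subset B$ for $j\ge1$. Define
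$$u=\frac1n\sum_{j=1}^n\Big(1-\rho_j^{-\beta}\,d(\cdot,F)^\beta\Big)_+,\qquad g=\frac1n\sum_{j=1}^n\rho_j^{-\beta}\,\mathbf 1_{F_{\rho_j}} .$$
The $j$th summand of $u$ is $\beta$-Hölder with constant $\rho_j^{-\beta}$, equals $1$ on $F$, and vanishes outside $F_{\rho_j}$. By (a), the pair $(u,g)$ is admissible for $\operatorname{cap}_{\beta,p}(F,B)$.

The numbers $\rho_j^{-\beta}$ form a geometric progression. So at each point, the sum in the definition of $g$ is at most $K=(1-2^{-\beta})^{-1}$ times its largest term. The capacity density condition for the $E$-ball $\frac12B$ therefore gives
$$\frac{c_0}{D}\,r^{-\beta p}\mu(B)\le\int_Xg^p\,d\mu\le\frac{K^p}{n^p}\sum_{j=1}^n\rho_j^{-\beta p}\mu(F_{\rho_j})\le\frac{K^p}{n^{p-1}}\,\rho^{-\beta p}\mu(F_\rho),$$
where $\rho\in\{\rho_1,\dots,\rho_n\}$ corresponds to the largest term of the last sum.

Take the balls $V_i$ from (b) for this $F$ and $\rho$. They are disjoint $E$-balls contained in $B$, and by (1),
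$$\sum_i\mu(V_i)\ge\frac{c_0\,n^{p-1}}{D^3K^p}\Big(\frac\rho r\Big)^{\beta p}\mu(B)\ge2\Big(\frac\rho r\Big)^{\beta p}\mu(B)\ge\Big(\frac\rho r\Big)^{\beta p-1/n}\mu(B).$$
The last step holds because $r/\rho\le2^n$. ∎

This is the only place where $p>1$ is used. The factor $n^{p-1}$ beats the fixed constants and so lowers the exponent.

### From packings to capacity

**Lemma 3.** *Assume $\mathrm P(s,n)$. Let $B_0$ be an $E$-ball and let $f\ge0$ be measurable. Then there are $E$-balls $B_0\supset B_1\supset B_2\supset\cdots$, with radii $r_k$, such that for all $k\ge 0$,*
$$2^{-n}r_k\le r_{k+1}\le r_k/2\qquad\text{and}\qquad r_k^s\langle f\rangle_{B_k}\le r_0^s\langle f\rangle_{B_0}.$$

*Proof.* Given $B_k$, take the balls $V_i\subset B_k$ from $\mathrm P(s,n)$. Let $B_{k+1}$ be one of them on which $f$ has the least average. Then
$$\int_{B_k}f\,d\mu\ge\langle f\rangle_{B_{k+1}}\sum_i\mu(V_i)\ge\langle f\rangle_{B_{k+1}}\Big(\frac{r_{k+1}}{r_k}\Big)^s\mu(B_k).$$
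Thus $r_k^s\langle f\rangle_{B_k}$ is nonincreasing in $k$. ∎

We also need a nearby ball on which admissible functions vanish. The following condition provides one.

> **(A):** There is $\Lambda\ge3$ such that, for every $E$-ball $B(x,r)$, some $z\in X$ satisfies $3r\le d(x,z)\le\Lambda r$.

If $X$ is connected, then (A) holds with $\Lambda=3$. Indeed, $\operatorname{diam}(E)>8r$ gives a point of $E$ at distance more than $4r$ from $x$, so $d(x,\cdot)$ takes the value $3r$.

**Lemma 4.** *Assume $\mathrm P(s,n)$ and (A). If $0<\gamma\le1$, $1\le q<\infty$ and $\gamma q>s$, then $E$ satisfies $\mathrm{CDC}(\gamma,q)$, with a constant depending only on $D,\Lambda,n,s,\gamma,q$.*

*Proof.* Below, $C$ denotes constants depending only on these parameters. Let $B_0=B(x,r)$ be an $E$-ball. Let $(u,g)$ be admissible for $\operatorname{cap}_{\gamma,q}(E\cap\overline{B_0},2B_0)$, with exceptional null set $N$. Put
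$$G=r^\gamma\Big(\frac1{\mu(B_0)}\int_Xg^q\,d\mu\Big)^{1/q},\qquad\theta=\gamma-\frac sq>0 .$$
We must show that $1\le CG$, and we may assume $G<\infty$.

Apply Lemma 3 with $f=g^q$, and choose $y_k\in B_k\setminus N$ with $g(y_k)^q\le\langle g^q\rangle_{B_k}$. Then
$$r_k^\gamma\,g(y_k)\le(r_k/r)^\theta\,G\le2^{-k\theta}G .$$
Both $y_k$ and $y_{k+1}$ lie in $B_k$, so $d(y_k,y_{k+1})\le2r_k\le2^{n+1}r_{k+1}$. Therefore
$$|u(y_{k+1})-u(y_k)|\le2^{n+1}\big(r_k^\gamma g(y_k)+r_{k+1}^\gamma g(y_{k+1})\big)\le2^{n+2}\,2^{-k\theta}G. \tag{2}$$

Next take $z$ from (A) and let $B'=B(z,r)$. Since $B_0\subset(\Lambda+1)B'$, doubling gives $\mu(B_0)\le C\mu(B')$. Hence there is $y\in B'\setminus N$ with $r^\gamma g(y)\le CG$. The ball $B'$ is disjoint from $2B_0$, so $u(y)=0$ and
$$|u(y_0)|\le(\Lambda+2)^\gamma r^\gamma\big(g(y)+g(y_0)\big)\le CG. \tag{3}$$

Finally, the centre of $B_k$ lies in $E\cap B_0$, where $u\ge1$, and its distance from $y_k$ tends to $0$. Since $u$ is Hölder, $\liminf_k u(y_k)\ge1$. By (2) and (3),
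$$1\le|u(y_0)|+\sum_{k=0}^\infty|u(y_{k+1})-u(y_k)|\le CG. \qquad ∎$$

Lemmas 2 and 4 prove Theorem 1 for connected $X$. **In particular, Theorem A is proved.**

### Removing connectedness

**Lemma 5.** *If $E$ satisfies $\mathrm{CDC}(\beta,p)$ with constant $c_0$, then (A) holds with $\Lambda=12+2(D/c_0)^{1/(\beta p)}$.*

*Proof.* Let $B(x,r)$ be an $E$-ball. Some $z\in E$ has $d(x,z)>4r$. If $\operatorname{diam}(E)\le12r$, this point will do.

Otherwise $B=B(x,3r/2)$ is an $E$-ball. Let $L=d(x,X\setminus2B)$, so that $3r\le L<\infty$. It suffices to show that $L<\Lambda r$, and we may assume $L>3r$. Then $\mathbf 1_{2B}$ is $\beta$-Hölder with constant $(L-3r)^{-\beta}$. Testing the capacity with this function and using (a) gives
$$c_0\,(3r/2)^{-\beta p}\mu(B)\le(L-3r)^{-\beta p}\,D\mu(B).$$
Hence $L\le3r+\frac32(D/c_0)^{1/(\beta p)}r<\Lambda r$. ∎

Theorem 1 now follows from Lemmas 2, 4 and 5.

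## 3. The geometric characterizations

Assume that $E$ has at least two points, since otherwise the capacity density condition is vacuous. The *upper Assouad codimension* $\overline{\operatorname{codim}}_A(E)$ is the infimum of all $\sigma\ge0$ for which there is $c>0$ such that
$$\mu(E_t\cap B(x,R))\ge c\,(t/R)^\sigma\mu(B(x,R))\qquad(x\in E,\ 0<t<R<\operatorname{diam}E). \tag{4}$$
The *Hausdorff content* $\mathcal H^{\mu,s}_R(F)$ is the infimum of $\sum_it_i^{-s}\mu(W_i)$ over all countable covers of $F$ by balls $W_i$ of radii $t_i\le R$.

**Theorem 6.** *Let $1<p<\infty$ and $0<\beta\le1$, and consider the following conditions.*

- *(i) $E$ satisfies $\mathrm{CDC}(\beta,p)$.*
- *(ii) $E$ satisfies $\mathrm P(s,n)$ for some $0<s<\beta p$ and some $n$.*
- *(iii) $\overline{\operatorname{codim}}_A(E)<\beta p$.*
- *(iv) There are $0<s<\beta p$ and $c>0$ such that $\mathcal H^{\mu,s}_R(E\cap\overline{B(x,R)})\ge cR^{-s}\mu(B(x,R))$ for all $x\in E$ and $0<R<\operatorname{diam}E$.*

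*Conditions (ii) and (iii) are equivalent, and (i) holds if and only if both (ii) and (A) hold. If $X$ is complete, then (iv) is equivalent to (ii). In particular, all four conditions are equivalent in a complete connected space.*

*Proof.* The statement about (i) follows from Lemmas 2, 4 and 5. Requiring $s>0$ is no restriction, because $\mathrm P(s,n)$ weakens as $s$ increases.

*(ii) implies (iii).* Let $x\in E$ and $0<R<\operatorname{diam}E$. Apply Lemma 3 to $B_0=B(x,R/8)$ and a function $f\ge0$. Given $0<t\le R$, let $k$ be the first index with $r_k\le t/8$. Then $r_k/r_0\ge2^{-n}t/R$, so
$$\int_{B(x,R)}f\,d\mu\ge D^{-3}2^{-ns}\,(t/R)^s\,\mu(B(x,R))\,\langle f\rangle_{B_k}. \tag{5}$$
For $f=\mathbf 1_{E_t}$ we have $\langle f\rangle_{B_k}=1$. This gives (4) with $\sigma=s$.

*(iii) implies (ii).* Choose $0\le\sigma<s<\beta p$ such that (4) holds. Let $B$ be an $E$-ball of radius $r$. Put $F=E\cap\overline{\frac12B}$ and $\rho=2^{-n}r$, where $n\ge3$. Then $E_\rho\cap\frac14B\subset F_\rho\subset B$. By (4) applied to $\frac14B$, the balls from (b) satisfy
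$$\sum_i\mu(V_i)\ge cD^{-4}2^{-n\sigma}\mu(B).$$
This is at least $2^{-ns}\mu(B)$ once $n$ is large, independently of $B$.

*(ii) implies (iv) if $X$ is complete.* Let balls $W_i$ of radii $t_i\le R$ cover $E\cap\overline{B(x,R)}$. Use (5) with $f=\sum_it_i^{-s}\mathbf 1_{3W_i}$. The centres of the balls $B_k$ converge to a point of $E\cap\bigcap_k\overline{B_k}$, and this point lies in some $W_j$. For $t=t_j$, the ball $B_k$ in (5) is contained in $3W_j$, so $\langle f\rangle_{B_k}\ge t^{-s}$. Hence
$$D^2\sum_it_i^{-s}\mu(W_i)\ge\int_Xf\,d\mu\ge D^{-3}2^{-ns}R^{-s}\mu(B(x,R)).$$

*(iv) implies (iii).* Let $x\in E$ and $0<t<R<\operatorname{diam}E$. Apply (b) to $F=E\cap\overline{B(x,R/2)}$ with $\rho=t/4$. The balls $2V_i$ cover $F$, and the $V_i$ are disjoint subsets of $E_t\cap B(x,R)$. Thus
$$c\,(R/2)^{-s}\mu(B(x,R/2))\le(t/2)^{-s}\sum_i\mu(2V_i)\le D\,(t/2)^{-s}\mu(E_t\cap B(x,R)).$$
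By doubling, (4) holds with $\sigma=s$. ∎

## 4. The gain has the optimal order

For $c_0\le1$, the gain $1/n$ in Theorem 1 is at least $c(D,\beta,p)\,c_0^{1/(p-1)}$. This order cannot be improved, even in complete geodesic spaces.

**Proposition 7.** *Let $1<p<\infty$ and $0<\beta\le1$. There are constants $D$ and $c>0$, depending only on $\beta$ and $p$, with the following property. For each $0<\eta\le\beta p/2$ there is a closed set $E$, in a complete geodesic space with doubling constant $D$, such that:*

- *$E$ satisfies $\mathrm{CDC}(\beta,p)$ with constant $c_0=c\,\eta^{p-1}$;*
- *$E$ fails $\mathrm{CDC}(\gamma,q)$ whenever $q>1$ and $\gamma q\le\beta p-\eta$.*

*Proof.* All constants below depend only on $\beta$ and $p$. Put $a=\beta p-\eta$. Let $X=\mathbb R^2$ with the maximum norm, let $d\mu=|x_2|^{a-1}dx$, and let $E=\mathbb R\times\{0\}$.

The measure $\mu(B(x,r))$ is comparable to $r^2(|x_2|+r)^{a-1}$, uniformly for $a\in[\beta p/2,\beta p]$. This gives a uniform doubling constant. For $x\in E$ and $t<R$ we have
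$$\mu(E_t\cap B(x,R))=(t/R)^a\mu(B(x,R)).$$
So $\overline{\operatorname{codim}}_A(E)=a$, and the second assertion follows from Theorem 6.

For the first assertion, horizontal translations and dilations reduce the problem to $B=B(0,1)$. Let $(u,g)$ be admissible for $\operatorname{cap}_{\beta,p}(E\cap\overline B,2B)$. For $(\xi,\tau)\in S=(-1,1)\times(2,4)$, put $y_k=(\xi,2^{-k}\tau)$. Then $u(y_0)=0$ and $\lim_ku(y_k)\ge1$.

For almost every $(\xi,\tau)$, no $y_k$ lies in the exceptional set of $g$, and telescoping gives $1\le C\sum_{k\ge0}2^{-k\beta}g(y_k)$. By Hölder's inequality,
$$1\le C\Big(\sum_{k\ge0}2^{-k\eta/(p-1)}\Big)^{p-1}\sum_{k\ge0}2^{-ka}g(y_k)^p\le C\eta^{1-p}\sum_{k\ge0}2^{-ka}g(y_k)^p .$$
Integrate over $S$ with respect to $\mu$. The $k$th term of the last sum becomes the $\mu$-integral of $g^p$ over $(-1,1)\times(2^{1-k},2^{2-k})$. These rectangles are disjoint, so
$$\mu(S)\le C\eta^{1-p}\int_Xg^p\,d\mu .$$
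Since $\mu(S)$ is comparable to $\mu(B)$, the first assertion follows. ∎
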